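# Dirac–Schrödinger operators on circle quotients without the Witt condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orduz introduced a Dirac–Schrödinger operator on the orbit space of a semi-free circle action. He identified its index with Lott's signature under the Witt condition and conjectured the same identity in general. We disprove the conjecture: whenever the Witt condition fails, both chiral kernels are infinite dimensional. In that case no bundle endomorphism, however singular, makes the signature operator essentially self-adjoint and discrete. We then prove a corrected statement. Reversing the sign of the potential on a spectral subspace attached to the fixed point set gives an essentially self-adjoint, discrete operator whose index is Lott's signature. The construction extends to every circle action, so the resulting index theorem needs neither the Witt condition nor semi-freeness.

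## Introduction

### Description of the problem

Let $M$ be a closed, connected, oriented Riemannian manifold of dimension $4k+1\ge5$ with an effective isometric circle action, generated by a vector field $V$. Put $M_0=M\setminus M^{S^1}$ and give $X=M_0/S^1$ the quotient metric $g$. This space is a manifold if the action is semi-free and an orbifold in general. Forms on $X$ are complex basic forms on $M_0$.

Lott's invariant $\sigma_{S^1}(M)$ is the signature of the intersection form on $H^{2k}_c(X)$. For semi-free actions he proved in [L] that
$$\sigma_{S^1}(M)=\int_X L(TX,g)+\eta(M^{S^1}),$$
and he asked for a Fredholm operator with this index. Each component of $M^{S^1}$ has even codimension $2N+2$. The *Witt condition* says that $N$ is odd for every component.

Write $D=d+d^\dagger$ for the Hodge–de Rham operator of $X$, $\star$ for the chirality involution, $\varepsilon$ for the parity of forms and $c(\xi)=\xi\wedge-\iota_{\xi^\sharp}$. For semi-free actions, Orduz [O1, O2] proposed the operator
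$$\mathscr D=D+\tfrac12c(\kappa)\varepsilon,\qquad \kappa=-d\log|V|.$$
It anti-commutes with $\star$, so it has chiral components $\mathscr D^\pm$. His main theorem is $\operatorname{ind}\mathscr D^+=\sigma_{S^1}(M)$ under the Witt condition. Both papers assert that $\mathscr D$ is always essentially self-adjoint and *discrete*, meaning that it has compact resolvent. Both conjecture that the index formula holds without the Witt condition.

The general theory of singular spaces does not settle this conjecture. The index formula of Albin and Gell-Redman [AG] assumes a Witt condition. The signature operator of Albin, Leichtnam, Mazzeo and Piazza [ALMP] needs a Lagrangian subspace in the middle cohomology of the link, which here is one dimensional when $N$ is even. Hunsicker and Mazzeo [HM] treat non-Witt edges through the minimal and maximal de Rham complexes, and $\star$ exchanges these two complexes.

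### Overview of the results

Our first result decides the conjecture. Essentially self-adjoint operators are identified with their closures.

**Theorem 1.** *Let the action be semi-free.*

1. *$\mathscr D$ is essentially self-adjoint on $\Omega_c(X)$, and it is discrete on the orthogonal complement of its kernel.*
2. *If the Witt condition holds, then $\mathscr D$ is discrete and $\operatorname{ind}\mathscr D^+=\sigma_{S^1}(M)$.*
3. *If it fails, then $\ker\mathscr D^+$ and $\ker\mathscr D^-$ are both infinite dimensional. In particular $\mathscr D^+$ has no index.*

Part (2) is Orduz's theorem. Part (3) contradicts the discreteness statement on which his argument rests, so we give an independent proof of (1) and (2). It applies to the quotient metric itself, with no rescaling of the links.

The loss of discreteness cannot be cured by another bundle endomorphism.

**Theorem 2.** *Suppose that the Witt condition fails, for an arbitrary action. Let $W$ be a smooth symmetric endomorphism of $\wedge_{\mathbb C}T^*X$ anti-commuting with $\star$, with no restriction on its growth. No self-adjoint extension of $D+W$ whose domain is preserved by $\star$ and by $C^\infty(M)^{S^1}$ is discrete. In particular, $D+W$ cannot be both essentially self-adjoint and discrete.*

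This covers the variant $\mathscr D'$ of [O1, Theorem 1], and also extensions defined by decay conditions at $M^{S^1}$. The mechanism is the obstruction of Atiyah and Bott [AB], whose version for pseudodifferential edge operators is due to Savin [S].

A potential that gives a discrete operator must therefore be nonlocal. With that concession, Lott's question has a positive answer for all actions. Let $r$ be the distance to $M^{S^1}$.

**Theorem 3.** *For every action and every invariant metric there is an explicit symmetric operator $W$ on $\Omega_c(X)$, anti-commuting with $\star$ and with $rW$ bounded, such that $D+W$ is essentially self-adjoint and discrete, and*
$$\operatorname{ind}(D+W)^+=\sigma_{S^1}(M).$$
*For semi-free actions one may take $(D+W)^+=\mathscr D^++\zeta(r)\,r^{-1}\varepsilon\Pi$.*

Here $\zeta$ is a cut-off function equal to one near $r=0$, and $\Pi$ acts on each level set of $r$. It first projects onto the forms that are harmonic of degree $N$ along the links, which are forms on the non-Witt components $F$. It then projects onto the positive spectral subspace of $\varepsilon A_F$, where $A_F$ is the odd signature operator. The singular term of the potential in $\mathscr D^+$ is $-\varepsilon/2r$, so the correction reverses its sign on the range of $\Pi$. In the semi-free Witt case $\Pi=0$.

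The use of a spectral projection goes back to Atiyah, Patodi and Singer [APS]; nonlocal boundary conditions at an edge are studied in [KM]. The idea of forcing self-adjointness by a term $\varepsilon/2r$ is Orduz's.

### Organization of the paper

Section 1 gives an explicit counterexample. Section 2 describes the operators near the fixed point set, and Section 3 determines when they are discrete. Section 4 computes their indices and proves the obstruction.

On orbifolds we use only elliptic regularity, Rellich's lemma, Poincaré duality and the theorems of Stokes, de Rham and Hodge. No orbifolds occur for semi-free actions.

## 1. Example: the 5-sphere

The conjecture already fails for an action considered in [O1, §5.2]. Let $S^1$ rotate the last coordinate of $S^5\subset\mathbb C^3$. Then $N=0$, $X$ is an open hemisphere of $S^4$, and $h=|V|=\sin r$. On even forms,
$$\mathscr D=h^{1/2}Dh^{-1/2}.$$

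Stereographic projection identifies $X$ conformally with the unit ball in $\mathbb C^2$. For any polynomial $p$, the forms
$$p(w_1,w_2)\,dw_1\wedge dw_2,\qquad p(w_1,\bar w_2)\,dw_1\wedge d\bar w_2$$
are closed. One is self-dual and the other anti-self-dual, and these properties are conformally invariant. If $\omega$ is either form, then $u=h^{1/2}\omega$ satisfies $\mathscr Du=0$ and $|u|\le Cr^{1/2}$.

Let $\psi_t$ vanish for $r\le t^2$, equal one for $r\ge t$, and be linear in $\log r$ in between. Then $\psi_tu\to u$ in $L^2$ and
$$\|\mathscr D(\psi_tu)\|^2\le \frac{C}{\log^2t}\int_{t^2}^t\frac{dr}{r}\longrightarrow0\qquad(t\to0).$$
Thus $u$ lies in the kernel of the closure of $\mathscr D$, and both chiral kernels are infinite dimensional.

## 2. Local description

In this section we split the operators near the fixed point set into an explicit model and a small remainder. We write $F=M^{S^1}$ and regard $N$ as a locally constant function on $F$. The formulas in §§2.1–2.2 follow Brüning [B]; see also [O1, §6].

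### 2.1. The model metric

The normal bundle of $F$ is a sum of complex weight bundles, preserved by the normal connection. Its structure group $G$ is thus a product of unitary groups. The quotient $\mathcal F$ of the unit normal bundle is an associated bundle over $F$, with fibre $Y=S^{2N+1}/S^1$. For semi-free actions $Y=\mathbb CP^N$.

The real cohomology of $Y$ has as a basis the powers $0,\dots,N$ of the Euler class. These classes extend over $\mathcal F$. By the Leray–Hirsch theorem,
$$b:=\dim H^*(\mathcal F)=\dim\big(H^*(F)\otimes H^*(Y)\big),\tag{2.1}$$
where the right side is summed over components. Since $G$ is connected, it acts trivially on the harmonic forms $\mathcal H^*(Y)$.

The normal exponential map identifies the end of $X$ with $(0,r_0)\times\mathcal F$, for some $r_0\le1$. The connection metric on the normal bundle descends to
$$g_0=dr^2+g_H+r^2g_V.$$

Let $\mathsf H$ be the space of $L^2$ forms on $(\mathcal F,g_H+g_V)$. Decompose $d_{\mathcal F}=d_H+d_V+d_2$ into parts of horizontal and vertical bidegrees $(1,0)$, $(0,1)$, $(2,-1)$. Let $D_H,D_V,D_2$ be the sums of these parts with their adjoints. The operator $D_2$ is bounded. Let $\nu$ be the vertical degree minus $N$.

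For a metric $dr^2+g_H+f(r)^2g_V$, the map $(u_1,u_2)\mapsto f^\nu u_1+dr\wedge f^\nu u_2$ is unitary. It transforms $D$ and $\star$ into
$$\begin{pmatrix}D_f&-\partial_r+\frac{f'}f\nu\\ \partial_r+\frac{f'}f\nu&-D_f\end{pmatrix},\qquad -\begin{pmatrix}0&\alpha\\ \alpha&0\end{pmatrix}.$$
Here $D_f=D_H+f^{-1}D_V+fD_2$, and $\alpha$ is, up to sign, the chirality involution of $\mathcal F$. Because $\dim\mathcal F$ is odd, $\alpha$ commutes with $D_f$ for every $f$, hence with $D_H,D_V,D_2$. It anti-commutes with $\nu$ and $\varepsilon$.

Parametrize the $+1$ and $-1$ eigenspaces of $\star$ by $(u,-\alpha u)/\sqrt2$ and $(\alpha u,u)/\sqrt2$. The parity of these forms on $X$ is $\varepsilon$ and $-\varepsilon$, respectively, in terms of the parity of $u$. The signature operator becomes
$$\partial_r+H+f^{-1}S_0+\tfrac{f'}f\nu+fK,\qquad H=D_H\alpha,\quad S_0=D_V\alpha,\quad K=D_2\alpha.\tag{2.2}$$
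For $g_0$ it is $\partial_r+H+S/r+rK$, with *cone coefficient* $S=S_0+\nu$.

### 2.2. Spectral decomposition of the cone coefficient

Let $\Delta_Y=S_0^2$ be the vertical Laplacian and $\star_Y$ the vertical chirality involution.

**Lemma 2.1.**

1. *$H$ anti-commutes with $S_0$ and $\nu$. The involution $\star_Y$ commutes with $H$ and anti-commutes with $S_0$ and $\nu$. Both $\varepsilon$ and $\Delta_Y$ commute with all these operators.*
2. *$\mathsf H$ is the orthogonal sum of the joint eigenspaces $E$ of $H^2$ and $\Delta_Y$, which we call blocks. They are finite dimensional, and only finitely many have both eigenvalues below a given bound.*
3. *On a block where $\Delta_Y=\lambda$ we have $|S|\ge\sqrt{\lambda+1/4}-1/2$.*
4. *$\mathsf K:=\ker S=L^2\Omega(F)\otimes\mathcal H^N(Y)$. This space vanishes over components with $N$ odd. Over the others it is $L^2\Omega(F)$, and $H$ acts on it as the odd signature operator $A_F$, for a suitable orientation of $F$.*
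5. *For semi-free actions, $|S|\ge1$ on $\mathsf K^\perp$.*

*Proof.* Regard forms on $\mathcal F$ as forms on $F$ with values in a bundle with fibre $\Omega(Y)$. Then $d_H$ is the covariant exterior derivative, and $G$-equivariant operators on $\Omega(Y)$ are parallel. Hence $D_H$ anti-commutes with $D_V$ and commutes with $\nu$ and $\star_Y$. The involution $\star_Y$ anti-commutes with $D_V$ and $\nu$, and commutes with $\alpha$. This gives (1).

Each eigenspace of the Laplacian of $Y$ defines a finite rank bundle over $F$, on which $D_H$ is a twisted Dirac operator. This gives (2).

Let $\lambda>0$. The operator $S_0$ maps vertically exact forms of vertical degree $j$ to vertically exact forms of degree $2N+1-j$. On such forms it therefore anti-commutes with $\nu-\frac12$, so
$$(S-\tfrac12)^2=\lambda+(\nu-\tfrac12)^2\ge\lambda+\tfrac14.$$
On vertically coexact forms we likewise get $(S+\frac12)^2\ge\lambda+\frac14$. This proves (3). On $\ker\Delta_Y$ we have $S=\nu$, with eigenvalues $2j-N$ for $0\le j\le N$. Statement (4) follows.

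For (5) it remains to see that the positive eigenvalues on $\mathbb CP^N$ are at least $2$. Its Hodge Laplacian is the Casimir operator of $U(N+1)$ [IT]. On a representation with highest weight $m_0\ge\dots\ge m_N$, where $\sum m_i=0$, the eigenvalue is $2\sum m_i^2+2\sum_{i<j}(m_i-m_j)$. This is zero or at least $4$. ∎

### 2.3. The potentials

We first compare $g$ with $g_0$. Below, $\nabla$ is the Levi-Civita connection of $g_0$.

**Lemma 2.2.** *Near $F$ there is a bundle map, unitary from $L^2(g_0)$ to $L^2(g)$ and preserving $\star$ and $\varepsilon$, under which*
$$D=D_{g_0}+a_1\nabla+a_0,\qquad a_1=O(r),\quad a_0=O(1).$$
*The curvature of $g_0$ is $O(r^{-2})$. For semi-free actions, $\kappa=-dr/r+O(1)$.*

*Proof.* The metric of $M$ and the connection metric are smooth, invariant, and equal along $F$. The difference of their dual metrics is therefore $O(r)$, with bounded covariant derivative.

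The dual quotient metrics are the restrictions of these dual metrics to the annihilator of $V$. That subbundle has second fundamental form $O(1/r)$, since $|V|$ is comparable to $r$. Hence $g-g_0=O(r)$ and $\nabla g=O(1)$. O'Neill's formula gives the curvature bound.

Take the bundle isometry given by the positive square root of one metric relative to the other, multiplied by the square root of the ratio of volume densities. It is $1+O(r)$ and has bounded covariant derivative. Conjugating $d$ by it and taking adjoints gives the formula for $D$.

For a semi-free action, $V$ has length $r$ in the connection metric. The same bounds then show that $d\log(|V|/r)$ is bounded. ∎

We use this identification from now on. Let $\widetilde S$ be obtained from $S$ by replacing each eigenvalue $s$ with $0<|s|<1$ by $\operatorname{sgn}s$. It is an odd function of $S$, so it anti-commutes with $H$ and $\star_Y$. The difference $\widetilde S-S$ is bounded, and it vanishes for semi-free actions.

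Let $\Sigma$ be a self-adjoint involution of $\mathsf K$ commuting with $A_F$. Extend it by $-\varepsilon$ on $\mathsf K^\perp$. It then commutes with $H$, $\widetilde S$ and $\Delta_Y$. Put
$$T=\widetilde S+\tfrac12\Sigma,\qquad L=\partial_r+H+\frac Tr,\qquad \mathcal L=\begin{pmatrix}0&L^\dagger\\ L&0\end{pmatrix}.$$
Note that $|T|\ge\frac12$ and that $L$ preserves the blocks. Fix a cut-off $\zeta(r)$ which vanishes near $r=r_0$ and equals one for $r\le r_0/2$.

**Definition 2.3.** Let $W_\Sigma$ be the symmetric operator on $\Omega_c(X)$ that anti-commutes with $\star$ and has $W_\Sigma^+=\zeta(r)r^{-1}(T-S)$. An operator *of type $\Sigma$* is an operator $P=D+W_\Sigma+B$, where $B$ is a bounded smooth symmetric endomorphism anti-commuting with $\star$.

By Lemma 2.2, for semi-free actions $\mathscr D$ is of type $-\varepsilon$.

**Lemma 2.4.** *Let $P$ be of type $\Sigma$, and put $\mathcal R=P-\mathcal L$ on $\{r<r_0/2\}$. For smooth $u$ compactly supported there,*
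$$\|\mathcal Ru\|\le C\big(\|r\mathcal Lu\|+\|u\|\big).$$

*Proof.* By Lemma 2.2, $\mathcal R$ is a differential operator with $\|\mathcal Ru\|\le C(\|r\nabla u\|+\|u\|)$. The Bochner formula applied to $ru$, together with the curvature bound, gives $\|r\nabla u\|\le\|rD_{g_0}u\|+C\|u\|$. Finally, $r(D_{g_0}-\mathcal L)$ is bounded. ∎

## 3. Self-adjointness and discreteness

We now show that every operator of type $\Sigma$ is essentially self-adjoint. Its discreteness is governed by two spectral subspaces of $\mathsf K$:
$$\mathsf B^+=\{\Sigma=-1,\ A_F>0\},\qquad \mathsf B^-=\{\Sigma=1,\ A_F<0\}.$$

### 3.1. An estimate for the model operator

Our use of Hardy's inequality follows [B, Lemma 5.12]. The new feature is a cross term produced by $\Sigma$.

**Lemma 3.1.** *Let $E$ be a block and let $u\in C_c^\infty((0,\infty),E)$ take values orthogonal to $\mathsf B^+$. Then*
$$\|Lu\|^2\ge\tfrac12\|Hu\|^2+\tfrac12\|r^{-1}(T+\tfrac12)u\|^2.$$
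*The same holds with $L^\dagger$, $\mathsf B^-$, $T-\frac12$ in place of $L$, $\mathsf B^+$, $T+\frac12$.*

*Proof.* Since $HT+TH=\Sigma H$, integration by parts gives
$$\|Lu\|^2=\|u'\|^2+\|Hu\|^2+\langle (T^2+T)u,r^{-2}u\rangle+\langle\Sigma Hu,r^{-1}u\rangle.$$
Hardy's inequality $\|u'\|\ge\frac12\|u/r\|$ yields
$$\|Lu\|^2\ge\|Hu\|^2+\|r^{-1}(T+\tfrac12)u\|^2+\langle\Sigma Hu,r^{-1}u\rangle.\tag{3.1}$$
The intersections of $\mathsf K$ and $\mathsf K^\perp$ with the eigenspaces of $\Sigma$ are invariant under $H$ and $T$, so we treat them separately.

- On $\mathsf K\cap\{\Sigma=-1\}$ the hypothesis means $H\le0$. The last term of (3.1) is nonnegative.
- On $\mathsf K\cap\{\Sigma=1\}$ and on $\mathsf K^\perp\cap\{\Sigma=-1\}$ we have $|T+\frac12|\ge1$. The Cauchy–Schwarz inequality suffices.
- On $\mathsf K^\perp\cap\{\Sigma=1\}$ write $u=u_++u_-$ according to the sign of $\widetilde S$. As $H$ exchanges the two parts, the last term of (3.1) has modulus at most
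$$2\|Hu_-\|\,\|u_+/r\|\le\tfrac12\|Hu\|^2+2\|u_+/r\|^2.$$
This suffices because $T+\frac12\ge2$ on $u_+$.

For the adjoint, replace $(H,\widetilde S,\Sigma)$ by $(-H,-\widetilde S,-\Sigma)$. ∎

**Remark 3.2.** The cross term occurs because the potential commutes with $H$. The parametrix in [O1, §7.2] treats it as anti-commuting with the horizontal operator, and therefore does not detect $\mathsf B^\pm$.

### 3.2. The global operator

**Proposition 3.3.** *Let $P$ be of type $\Sigma$.*

1. *$P$ is essentially self-adjoint on $\Omega_c(X)$.*
2. *The domain of $P^\pm$ embeds compactly in $L^2$ if and only if $\mathsf B^\pm$ is finite dimensional.*

*Proof.* **Step 1: removing the remainder.** Let $0\le\phi(r)\le1$ equal one for $r\le t$ and vanish for $r\ge2t$. Set $P_0=P-\phi\mathcal R\phi$. This operator equals $\mathcal L$ for $r<t$. For small $t$ its differential part is elliptic, because the symbol of $\mathcal R$ is $O(r)$.

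For $v$ supported in $r\le2t$, Lemma 2.4 gives $\|\mathcal Rv\|\le2Ct\|\mathcal Lv\|+C\|v\|$, with $C$ independent of $t$. All commutators with $\phi$ are bounded. For small $t$ we obtain first $\|\mathcal Lv\|\le2\|P_0v\|+C_t\|v\|$, and then, taking $v=\phi u$,
$$\|\phi\mathcal R\phi u\|\le\tfrac12\|P_0u\|+C_t\|u\|,\qquad u\in\Omega_c(X).\tag{3.2}$$
Thus the operators $P_0+s\phi\mathcal R\phi$, $0\le s\le1$, have equivalent graph norms. By the Kato–Rellich theorem it is enough to treat $P_0$.

**Step 2: self-adjointness.** On each block $H$ is bounded. Up to this bounded term, $\mathcal L$ is a sum of operators with chiral parts $\pm\partial_r+\vartheta/r$, where $|\vartheta|\ge\frac12$. These are essentially self-adjoint on $C_c^\infty(0,\infty)$ by Weyl's criterion, since $r^\vartheta$ and $r^{-\vartheta}$ are not both square integrable near zero (compare [BS]). Hence $\mathcal L$ is essentially self-adjoint on $(0,\infty)\times\mathcal F$.

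Let $\psi(r)$ equal one near zero and vanish for $r\ge t/2$. If $u\in\operatorname{Dom}P_0^*$, then $\psi u\in\operatorname{Dom}\mathcal L^*$. So $\psi u$ is a graph limit of compactly supported smooth forms, which we may cut off to lie in $r<t$. The form $(1-\psi)u$ has compact support, and $W_\Sigma$ is bounded away from $r=0$. By elliptic regularity it lies in $H^1$. This proves (1).

**Step 3: compactness.** We treat $P^+$; the case of $P^-$ is symmetric. Assume $\dim\mathsf B^+<\infty$. By Rellich's lemma we need only consider smooth $u$ compactly supported in $0<r<t$, with $\|u\|+\|Lu\|\le1$.

Lemmas 3.1 and 2.1(2),(3) show that the component of $u$ outside a large finite set of blocks is uniformly small. On a single block, $\|(\partial_r+T/r)u\|$ is bounded, and integration by parts gives
$$\|(\partial_r+T/r)u\|^2=\int_0^t|(r^{-1/2}u)'|^2\,r\,dr+\|r^{-1}(T+\tfrac12)u\|^2.$$
Thus $r^{-1/2}u$, viewed as a radial function on a disc, is bounded in $H^1_0$. Rellich's lemma on the disc gives compactness.

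**Step 4: the converse.** If $\mathsf B^+$ is infinite dimensional, choose orthonormal $e_j\in\mathsf B^+$ with $He_j=\mu_je_j$ and $\mu_j\to+\infty$. The forms
$$u_j=\mu_j\,\psi(r)\,r^{1/2}e^{-\mu_jr}e_j$$
are mutually orthogonal, and $\|u_j\|\to\frac12$. Moreover $Lu_j=\mu_j\psi'r^{1/2}e^{-\mu_jr}e_j\to0$. By (1) they lie in the domain, so the embedding is not compact. ∎

### 3.3. Proof of Theorem 1(1) and (3)

Essential self-adjointness is Proposition 3.3(1). For $\Sigma=-\varepsilon$ we have
$$\mathsf B^+=\{\varepsilon=1,\ A_F>0\},\qquad\mathsf B^-=\{\varepsilon=-1,\ A_F<0\}.$$
By the parity rule in §2.1, both spaces represent even forms on $X$. Step 3 therefore shows that the odd forms in $\operatorname{Dom}\mathscr D$ embed compactly in $L^2$. In other words, $\mathscr D^2$ is discrete on odd forms.

Since $\mathscr D$ exchanges parity, polar decomposition makes the even and odd parts of $\mathscr D^2$ unitarily equivalent off their kernels. This proves (1).

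Suppose that the Witt condition fails. On the even forms of a non-Witt component, and also on its odd forms, $A_F$ is a first order elliptic differential operator. Its symbol is odd in the covector, so its spectrum is unbounded in both directions. Hence $\mathsf B^+$ and $\mathsf B^-$ are infinite dimensional.

If $\ker\mathscr D^\pm$ were finite dimensional, (1) would make $\operatorname{Dom}\mathscr D^\pm$ embed compactly. This contradicts Proposition 3.3(2). ∎

## 4. An index theorem

In this section we compute the index of every discrete operator of type $\Sigma$. We compare the singular end with a cylindrical one, which reduces the computation to finite dimensional linear algebra on the blocks. The same cutting argument then proves Theorem 2.

### 4.1. Two comparison lemmas

We use two standard facts. First, the index is unchanged by a homotopy through elliptic operators supported in a compact set, or by adding a bounded operator supported there. Second, an elliptic operator of the form $\partial_r+A$ on a cylindrical end is Fredholm from $H^1$ to $L^2$ when $A$ is self-adjoint and invertible. Its index is then constant along norm continuous paths of such $A$.

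The next lemma is the relative index theorem of Gromov and Lawson [GL], with the rotation proof of Bunke [Bu].

**Lemma 4.1.** *Let $Q_1,Q_2$ be Fredholm operators over two spaces, each divided into a left and a right part by a collar $I\times\mathcal F$, possibly disconnected. Assume that both equal the same first order elliptic differential operator on the collar. Assume also that smooth functions of $r$ on the collar, extended locally constantly, preserve the domains, with commutators given by the symbol. Then the operators $Q_3,Q_4$ obtained by exchanging the right parts are Fredholm, and*
$$\operatorname{ind}Q_1+\operatorname{ind}Q_2=\operatorname{ind}Q_3+\operatorname{ind}Q_4.$$

*Proof.* Let $\theta$ pass from $0$ to $\pi/2$ across the collar. Rotating the two summands by the angle $\theta$ identifies the Hilbert spaces and domains of $Q_1\oplus Q_2$ and $Q_3\oplus Q_4$. The operators then differ by an endomorphism compactly supported in the collar, which is relatively compact. ∎

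Let $\widehat X$ be $X$ with a metric whose end is a product $(-\infty,0)\times\mathcal F$. There the signature operator is $\partial_r+\mathsf A$, and $\dim\ker\mathsf A=b$. Let $\delta>0$ be less than the modulus of every nonzero eigenvalue of $\mathsf A$. Put $D_{\pm\delta}=e^{\mp\delta\varrho}D^+e^{\pm\delta\varrho}$, where $\varrho$ is smooth and equals $r$ far out on the end. The tangential part of $D_{\pm\delta}$ is thus $\mathsf A\pm\delta$.

**Lemma 4.2** ([APS, §4]). *$\operatorname{ind}D_\delta=\sigma_{S^1}(M)-b/2$.*

*Proof.* We recall the argument to show that it includes orbifolds. Let $\mathcal N^\pm\subset\mathcal N_\infty^\pm$ be the square integrable and the bounded solutions of $D^\pm v=0$. Put $e^\pm=\dim\mathcal N_\infty^\pm/\mathcal N^\pm$. Separation of variables gives
$$\operatorname{ind}D_\delta=\dim\mathcal N^+-\dim\mathcal N^-_\infty,\qquad \operatorname{ind}D_{-\delta}=\dim\mathcal N^+_\infty-\dim\mathcal N^-.$$
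By Lemma 4.1, the second index exceeds the first by the index on $\mathbb R\times\mathcal F$ with limits $\mathsf A-\delta$ and $\mathsf A+\delta$. That index is $b$, so $e^++e^-=b$.

A bounded solution $v$ converges exponentially to a harmonic limit. Hence $\|dv\|^2=-\langle dv,d^\dagger v\rangle=0$, and $v$ is closed and coclosed. For fixed chirality, the limit is determined by its tangential part. The class of that part lies in the image of $H^*(X)\to H^*(\mathcal F)$, which has dimension $b/2$ by duality. Thus $e^\pm\le b/2$, and equality holds.

Finally, $\dim\mathcal N^+-\dim\mathcal N^-$ is the signature of the intersection form on $L^2$ harmonic $2k$-forms. Project compactly supported closed $2k$-forms orthogonally to this space. The projection preserves the intersection form, since it changes a form by an element of $\overline{d\Omega_c}$. It is onto, since an exponentially decaying closed form differs from a compactly supported one by the differential of an exponentially decaying form. The signature is therefore $\sigma_{S^1}(M)$. ∎

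### 4.2. The index formula

The spaces $\mathsf B^\pm$ are both finite dimensional exactly when $\Sigma-\operatorname{sgn}A_F$ has finite rank on $\mathsf K$. Here $\operatorname{sgn}0=0$.

**Theorem 4.3.** *An operator $P$ of type $\Sigma$ is discrete if and only if $\Sigma-\operatorname{sgn}A_F$ has finite rank on $\mathsf K$. In that case*
$$\operatorname{ind}P^+=\sigma_{S^1}(M)-\tfrac12\operatorname{tr}_{\mathsf K}(\Sigma-\operatorname{sgn}A_F).$$

*Proof.* The first assertion is Proposition 3.3. By (3.2), $\operatorname{ind}P^+=\operatorname{ind}P_0^+$. We write $\operatorname{sig}$ for the signature of a Hermitian matrix and $n_\pm$ for its numbers of positive and negative eigenvalues.

**Step 1: choice of a tangential operator.** For $0<\tau\le1$ let $A_\tau=H+S_0/\tau$. Then $A_\tau^2=H^2+\Delta_Y/\tau^2$. Its kernel is $\mathcal H^*(F)\otimes\mathcal H^*(Y)$, which has dimension $b$ by (2.1). There is a $\delta>0$, independent of $\tau$, such that all other eigenvalues of $A_\tau$ have modulus at least $2\delta$.

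Fix $\tau$ with $\tau\|K\|<\delta$. By (2.2), $\mathsf A=A_\tau+\tau K$ is the tangential signature operator for $g_H+\tau^2g_V$. It has exactly $b$ eigenvalues in $[-\delta,\delta]$. By Hodge theory on $\mathcal F$, all of them are zero. So Lemma 4.2 applies with this $\delta$.

Put $A=A_\tau+\delta$. Since $|A|\ge\delta$, the segment from $A$ to $\mathsf A+\delta$ consists of invertible operators.

**Step 2: cutting off the end.** On a compact part of $0<r<t$, replace $H+T/r$ in $P_0^+$ by
$$(1-\rho)(H+T/r)+\rho A,$$
where $0\le\rho(r)\le1$ equals one on an interval $I$. This is a homotopy through elliptic operators. Apply Lemma 4.1 to the result and to the invertible operator $\partial_r+A$ on $\mathbb R\times\mathcal F$. We obtain
$$\operatorname{ind}P^+=\operatorname{ind}Q_X+\operatorname{ind}Q_U.$$
Here $Q_X$ acts on $X$ with a cylindrical end, on which it equals $\partial_r+A$. The operator $Q_U$ acts on $(0,\infty)\times\mathcal F$; it equals $L$ near zero and $\partial_r+A$ near infinity.

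By (2.2), the symbol of $Q_X$ is the signature symbol of a metric with product end, up to an error $O(t)$ on $t\le r\le2t$. For small $t$ the two symbols are linearly homotopic through elliptic symbols. Step 1 and Lemma 4.2 give
$$\operatorname{ind}Q_X=\sigma_{S^1}(M)-b/2.$$

**Step 3: the index on a block.** The Fredholm operator $Q_U$ is the orthogonal sum of ordinary differential systems on the blocks $E$. Each has a regular singular point at zero, with exponents the eigenvalues of $-T$.

Since $|T|\ge\frac12$, the solutions that are square integrable near zero form a space of dimension $n_-(T|_E)$, and they tend to zero there. For the adjoint equation the dimension is $n_+(T|_E)$, and these solutions also tend to zero. The inner product of a solution with an adjoint solution is constant in $r$. Hence the two spaces are orthogonal complements at each $r$.

The same holds at infinity, where the square integrable solutions have dimension $n_+(A|_E)$. The index on $E$ is therefore
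$$n_-(T|_E)+n_+(A|_E)-\dim E=\tfrac12\big(\operatorname{sig}A|_E-\operatorname{sig}T|_E\big).$$
Now $\operatorname{sig}A|_E=\operatorname{sig}A_\tau|_E+\dim\ker A_\tau|_E$, and these kernels have total dimension $b$. Thus
$$\operatorname{ind}P^+=\sigma_{S^1}(M)+\tfrac12\sum_E\big(\operatorname{sig}A_\tau|_E-\operatorname{sig}T|_E\big).\tag{4.1}$$

**Step 4: the signatures.** On $\mathsf K^\perp$ the operators $T$ and $\widetilde S$ have the same sign. The latter anti-commutes with $\star_Y$, so it has signature zero on $E$. Hence
$$\operatorname{sig}T|_E=\operatorname{tr}\Sigma|_{E\cap\mathsf K}.$$

Suppose that $\Delta_Y>0$ on $E$. Then $H$ and $S_0$ have trace zero on $E$, because they anti-commute with the invertible operators $S_0$ and $\star_Y$, respectively. As $A_\tau^2$ is scalar on $E$, we get $\operatorname{sig}A_\tau|_E=0$.

Suppose that $\Delta_Y=0$ on $E$. Then $A_\tau=H$, and on $E\cap\mathsf K^\perp$ it anti-commutes with the invertible operator $\nu$. In both cases,
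$$\operatorname{sig}A_\tau|_E=\operatorname{tr}(\operatorname{sgn}A_F)|_{E\cap\mathsf K}.$$
Substituting in (4.1) proves the formula. ∎

*Proof of Theorem 1(2).* Under the Witt condition $\mathsf K=0$, so Theorem 4.3 applies to $\mathscr D$ with no correction term. ∎

*Proof of Theorem 3.* On $\mathsf K$ define $\Sigma_0=\operatorname{sgn}A_F$ on $(\ker A_F)^\perp$ and $\Sigma_0=-\varepsilon$ on $\ker A_F$. Then $\Sigma_0-\operatorname{sgn}A_F$ has finite rank. Its trace is minus the sum of the Euler characteristics of the non-Witt components. This is zero because they have odd dimension.

By Proposition 3.3 and Theorem 4.3, every operator of type $\Sigma_0$ is essentially self-adjoint and discrete, with index $\sigma_{S^1}(M)$. So $W=W_{\Sigma_0}$ has the required properties.

For a semi-free action, $\mathscr D+W_{\Sigma_0}-W_{-\varepsilon}$ is also of type $\Sigma_0$. Since $\Sigma_0+\varepsilon=2\varepsilon\Pi$, its positive component is $\mathscr D^++\zeta r^{-1}\varepsilon\Pi$. ∎

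### 4.3. The obstruction

*Proof of Theorem 2.* Suppose that $P$ is a discrete extension as in the statement. In this proof $F$ denotes one component with $N$ even, and $\dim F=2l-1$.

Let $\gamma:F\to U(m)$ be the composite of a smooth degree one map to $S^{2l-1}$ with a generator of $\pi_{2l-1}U(m)$, for large $m$. The bundle $\xi$ over $S^1\times F$ with clutching function $\gamma$ has Chern character $m$ plus a nonzero class of top degree.

Pull $\gamma$ back to the tubular neighbourhood of $F$. Choose $0<r_1<r_2<r_0$, and let $\rho(r)$ equal one for $r\le r_1$ and vanish for $r\ge r_2$. On $\mathbb C^m$-valued forms set
$$P_\gamma=P^+\otimes1+\rho\,\gamma^{-1}c(d\gamma).$$
The added term is bounded and $P$ is discrete. Therefore
$$\operatorname{ind}P_\gamma=m\operatorname{ind}P^+.\tag{4.2}$$
For $r<r_1$ we have $P_\gamma=\gamma^{-1}(P^+\otimes1)\gamma$. This identity includes the domains, by the hypothesis on invariant functions.

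Embed a neighbourhood of $[r_1,r_2]\times\mathcal F$ in $S^1\times\mathcal F$, and extend the metric and $W$. The connection $d+\rho\gamma^{-1}d\gamma$ extends to the pullback of $\xi$, as the trivial connection on the complement. Let $D_\xi^+$ be the resulting twisted operator, and $D_m^+$ the operator twisted by the trivial bundle of rank $m$.

Exchanging the pieces $[r_1,r_2]\times\mathcal F$ turns the pair $(P^+\otimes1,D_\xi^+)$ into $(P_\gamma,D_m^+)$, up to unitary equivalence. Lemma 4.1 and (4.2) give
$$\operatorname{ind}D_\xi^+=\operatorname{ind}D_m^+.\tag{4.3}$$

These two indices do not depend on the metric or on zero order terms. Use a submersion metric over $S^1\times F$, and discard $W$ and $D_2$. As in Lemma 2.1, the horizontal and vertical operators anti-commute. The kernel is therefore the kernel of the twisted operator on $S^1\times F$, tensored with $\mathcal H^*(Y)$.

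Since $N$ is even, the trace of $\star_Y$ on $\mathcal H^*(Y)$ is $\pm1$. The twisted signature theorem on the closed manifold $S^1\times F$ now gives
$$\operatorname{ind}D_\xi^+-\operatorname{ind}D_m^+=\pm2^l\int_{S^1\times F}\operatorname{ch}(\xi)\ne0.$$
This contradicts (4.3).

Finally, if $D+W$ is essentially self-adjoint, its closure satisfies the hypotheses on the domain. Indeed, $\star$ anti-commutes with $D+W$, and $[D+W,f]=c(df)$ is bounded for $f\in C^\infty(M)^{S^1}$. ∎

### 4.4. Perspectives

Two questions are not answered here.

1. Theorems 2 and 3 hold for all actions, but Theorem 1 is proved only for semi-free ones. Extending our proof would require the bound in Lemma 2.1(5) for weighted projective spaces. We have not proved that bound; the operator $\widetilde S$ avoids it in Theorem 3.
2. Theorem 1 excludes the Fredholm property for $\mathscr D$ in the non-Witt case, while Theorem 2 excludes discreteness for all endomorphism potentials. We do not decide whether some other endomorphism gives a Fredholm operator that is not discrete.
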